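\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\rr{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\nn{\mathbf{n}}
\def\ii{\mathrm{i}}

\title[ED degree of subspace varieties]{Euclidean distance degree of subspace varieties}
\author{Claude}
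\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the critical points of the best multilinear rank (Tucker) approximation problem for a general tensor, in every format and for every rank, extending the counts of Eckart--Young and Friedland--Ottaviani.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A standard way to compress a multiway array is to replace it by the nearest tensor of small multilinear rank. This is the {\it Tucker approximation problem} \cite{Tu,DDV}. For matrices, the Eckart--Young theorem solves it: a general $m\times n$ matrix with $m\le n$ has $\binom mr$ critical approximations of rank $r$, and the singular value decomposition lists them all. For tensors of higher order, one uses iterative methods that search for a critical point, and it is natural to ask how many critical points there are.

This number is a {\it Euclidean distance degree} in the sense of \cite{DHOST}. Let $q$ be a nondegenerate quadratic form on $\C^{N+1}$, and let $X\subset\bP^N$ be an irreducible variety. Then $\ED(X)$ is the number of critical points of $w\mapsto q(w-u)$ on the smooth locus of the affine cone over $X$, for general $u$. Maxim, Rodriguez and Wang proved the following formula, which Aluffi and Harris \cite{AH} had established for smooth varieties.

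\begin{theorem}[\cite{MRW}]\label{mrw}
If $X$ is not contained in the quadric $Q=\{q=0\}$, and $H$ is a general hyperplane, then
$$\ED(X)=(-1)^{\dim X}\chi\big(\Eu_X|_{\bP^N\setminus(Q\cup H)}\big),$$
where $\Eu_X$ is the local Euler obstruction of $X$.
\end{theorem}

Low rank tensor approximation is one of the motivating examples of \cite{MRW}. To set it up, fix positive integers $d_1,\ldots,d_k$ with sum $d\ge2$. For a tuple $U=(U_1,\ldots,U_k)$ of vector spaces, put
$$W(U):=\Sym^{d_1}U_1\otimes\cdots\otimes\Sym^{d_k}U_k .$$
Ordinary tensors have all $d_i=1$, and symmetric tensors have $k=1$. Let $\nn=(n_1,\ldots,n_k)$ and $V=\C^{\nn}:=(\C^{n_1},\ldots,\C^{n_k})$. We equip $W(V)$ with the Frobenius (or Bombieri--Weyl) form, which is the sum of the squares of the entries of a tensor.

Every nonzero $w\in W(V)$ lies in $W(U)$ for a unique smallest tuple of subspaces $U_i\subset V_i$. Their dimensions form the {\it multilinear rank} of $w$. We call $\rr=(r_1,\ldots,r_k)$ {\it admissible} if it arises in this way. For ordinary tensors, this means that $1\le r_i\le n_i$ and $r_i\le\prod_{j\ne i}r_j$ for all $i$ \cite{CK}. The {\it subspace variety} $X_\rr\subset\bP(W(V))$ consists of the tensors of multilinear rank at most $\rr$.

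\begin{problem}\label{prob}
Compute $\ED(X_\rr)$ for every format $\nn$ and every admissible $\rr$.
\end{problem}

There are two obstacles to applying Theorem \ref{mrw}. In general $X_\rr$ is singular, and it is far from transversal to $Q$. The problem was solved in rank one, where $X_\rr$ is smooth, by Friedland and Ottaviani. We quote their result in the form given in \cite{AH}.

\begin{theorem}[\cite{FO}]\label{fo}
The ED degree of $X_{(1,\ldots,1)}$ is the coefficient of $\prod_i x_i^{n_i-1}$ in
$$\frac1{1-\sum_i d_ix_i}\prod_{i=1}^k\frac{(1-x_i)^{n_i}}{1-2x_i}.$$
\end{theorem}

In higher rank, the number of critical points is known to be finite \cite{SF}, and the degree of $X_\rr$ was computed in \cite{BS}. Several secant varieties are subspace varieties, and the ED degrees of secant varieties of Segre and Veronese varieties are listed as open in \cite{Ge}, even in small dimensions; see also \cite[Problem 6.3]{KMP}. The closest earlier use of Theorem \ref{mrw} is the computation in \cite{KMP} for the tangential variety of the Veronese variety.

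Our answer to Problem \ref{prob} needs some notation. Put
$$\rho(z):=\frac z{1-z}.$$
Let $A_\rr=A_1\sqcup\cdots\sqcup A_k$ be an ordered set with $|A_i|=r_i$, and write $a\sim b$ if $a$ and $b$ lie in the same $A_i$. Take a variable $x_a$ for each $a\in A_\rr$. Let $\Lambda_\rr$ be the set of {\it weights}, that is, of linear forms $\lambda=\sum\lambda_ax_a$ with nonnegative integer coefficients and $\sum_{a\in A_i}\lambda_a=d_i$ for all $i$. For a power series $g(x)$, let $\langle g\rangle_\rr$ be the coefficient of $\prod_i\prod_{a\in A_i}x_a^{n_i-1}$ in
\begin{equation}\label{bracket}
\frac{g(x)}{r_1!\cdots r_k!}\ \prod_{i}\prod_{a\in A_i}(1-x_a)^{n_i}\prod_{a\sim b,\ a\ne b}\rho(x_a-x_b).
\end{equation}
For $\bs\le\rr$, split $A_\rr=A_\bs\sqcup A_{\rr-\bs}$, and let $\bar\lambda$ be $\lambda$ with the variables of $A_\bs$ set to zero. Define
\begin{equation}\label{mu}
\mu_{\rr,\bs}:=\Big\langle\prod_{\lambda\in\Lambda_\rr\setminus\Lambda_\bs}\rho(\bar\lambda)\Big\rangle_{\rr-\bs},\qquad\text{so that }\mu_{\rr,\rr}=1.
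\end{equation}

A {\it pattern} is a pair $(\pi,\sigma)$ of the following kind. First, $\pi$ is an involution of a subset of $A_\rr$ that meets every $A_i$, with $\pi(a)\sim a$. Indices outside this subset are called {\it null}. If $A_i$ contains $c_i$ null indices, put $c(\pi)=\sum_i\binom{c_i+1}2$. A weight is {\it finite} if it involves no null index; thus $\pi$ permutes the finite weights. Next, consider the orthant of all vectors $(\alpha_a)_{a\text{ not null}}$ with $\alpha_a=\alpha_{\pi(a)}>0$. Then $\sigma$ is one of the chambers into which it is cut by the hyperplanes of the form $\lambda(\alpha)=\lambda'(\alpha)$, with $\lambda,\lambda'$ finite. We set $\alpha_a=\infty$ for null $a$. A pattern determines three objects.
\begin{itemize}[leftmargin=2em]
\item $I_\sigma$ is the set of pairs $(a,b)$ with $a\sim b$ and $a\ne b$, such that $\alpha_a>\alpha_b$ on $\sigma$ or $b=\pi(a)$.
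\item Use one coordinate $\alpha_a$ for each orbit of $\pi$, and cut $\sigma$ into simplicial cones $\{\ell_1,\ldots,\ell_l\ge0\}$. Then $\Omega_\sigma(x)$ is the sum of the functions $|\det(\ell_1,\ldots,\ell_l)|/(\ell_1\cdots\ell_l)$, evaluated at $\alpha_a=x_a+x_{\pi(a)}$. The sum is the Laplace transform of the dual cone, so it does not depend on the cutting.
\item List the $\pi$-orbits $\beta_1,\ldots,\beta_m$ of finite weights in any order for which their values on $\sigma$ weakly decrease, and let $\beta_0$ be the set of all other weights. Then
$$\Psi_\sigma(x):=\sum_{j=1}^m\ \prod_{\lambda\in\beta_0\cup\cdots\cup\beta_{j-1}}\rho(\lambda)\ \prod_{\lambda\in\beta_j}\frac1{1-\lambda}.$$
\end{itemize}
Finally, define a rational function, independent of $\nn$, by
\begin{equation}\label{theta}
\Theta_\rr:=\prod_{a\sim b,\ a\le b}\rho(x_a+x_b)\ \sum_{(\pi,\sigma)}\frac{(-1)^{c(\pi)}\,\Omega_\sigma\,\Psi_\sigma}{\prod_{(a,b)\in I_\sigma}\rho(x_a-x_b)}.
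\end{equation}

\begin{theorem}\label{main}
The function $\Theta_\rr$ is regular at the origin. For every format $\nn$ and every admissible $\rr$, we have
\begin{equation}\label{maineq}
\ED(X_\rr)=\langle\Theta_\rr\rangle_\rr-\sum_{\bs}\mu_{\rr,\bs}\ED(X_\bs),
\end{equation}
where the sum is over all admissible $\bs\le\rr$ with $\bs\ne\rr$. Equivalently,
\begin{equation}\label{chains}
\ED(X_\rr)=\sum(-1)^j\mu_{\bs_0,\bs_1}\cdots\mu_{\bs_{j-1},\bs_j}\langle\Theta_{\bs_j}\rangle_{\bs_j},
\end{equation}
where the sum is over all chains $\rr=\bs_0\ge\cdots\ge\bs_j$ of distinct admissible tuples, $j\ge0$.
\end{theorem}

In rank one there is a single pattern, and Theorem \ref{main} becomes Theorem \ref{fo}. A general pencil of $r\times r$ matrices can be diagonalized, so a general $2\times r\times r$ tensor is a sum of $r$ tensors of rank one. This gives the following cases of the problem on secant varieties.

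\begin{corollary}\label{secant}
With all $d_i=1$, formula \eqref{chains} gives the ED degree of
\begin{enumerate}
\item the second secant variety of $\bP^{n_1-1}\times\bP^{n_2-1}\times\bP^{n_3-1}$ for $n_i\ge2$, by taking $\rr=(2,2,2)$;
\item the $r$-th secant variety of $\bP^1\times\bP^{m-1}\times\bP^{n-1}$ for $2\le r\le\min(m,n)$, by taking $\rr=(2,r,r)$.
\end{enumerate}
\end{corollary}

For instance, a general $3\times3\times3$ tensor has $1099$ critical approximations of rank two. The formula also yields asymptotics for large tensors. In rank one, these were studied by Ekhad--Zeilberger \cite{EZ} and Pantone \cite{Pa}.

\begin{theorem}\label{asym}
Let $d\ge4$, $\nn=(n,\ldots,n)$ and $\rr=(r,\ldots,r)$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item the tensors are symmetric and $r\ge2$, or
\item the tensors are ordinary and $r^{d-3}\ge d$.
\end{enumerate}
Then there is a constant $\kappa>0$ such that, as $n\to\infty$,
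$$\ED(X_\rr)\sim\kappa\,n^{\gamma}(d-1)^{krn},\qquad\gamma=\dim W(\C^\rr)-kr^2+\tfrac{k-1}2 .$$
\end{theorem}

In case (a), the exponent $\gamma$ is the dimension of the moduli space of degree $d$ hypersurfaces in $\bP^{r-1}$. Our proof of the asymptotics does not cover $d=3$, although Theorem \ref{main} does.

To prove Theorem \ref{main}, we first compute the local Euler obstructions of all subspace varieties. For matrices this was done in \cite{GGR,Zh}. We then compute the Euler characteristic in Theorem \ref{mrw} by torus localization of Chern--Schwartz--MacPherson classes, a method developed in \cite{We,FR}. It was applied to quadratic cones in \cite{MW} and to symmetric degeneracy loci in \cite{PR}. The new step is to treat the tensor product of several degenerating quadratic forms, on a toroidal blow-up of a product of spaces of complete quadrics. Localization on complete quadrics was used for maximum likelihood degrees in \cite{MMW}.

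\medskip

Section \ref{sec:prelim} collects the facts that we need about constructible functions. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{asym} in Section \ref{sec:asym}. In Section \ref{sec:ex}, we evaluate the formula in small formats.

\section{Local Euler obstruction and equivariant Chern classes}\label{sec:prelim}

We write $\chi(\varphi)$ for the Euler characteristic weighted by a constructible function $\varphi$. The pushforward $p_*\varphi$ is obtained by taking this Euler characteristic on the fibers of $p$, so that $\chi(p_*\varphi)=\chi(\varphi)$. Two properties of the local Euler obstruction will be used.
\begin{enumerate}[label=(\roman*)]
\item\label{basis} The functions $\Eu_Z$, for $Z$ closed and irreducible, form a basis of the group of constructible functions \cite{Mac}. The pullback of $\Eu_Z$ by a smooth morphism is the sum of the Euler obstructions of the components of the preimage of $Z$.
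\item\label{cone} Let $\psi$ be a constructible function on a vector space that is invariant under scaling. Only cones occur in its expansion in this basis, and the coefficient of the origin is $\psi(0)-\chi(\psi|_{\{\xi=1\}})$, for a general linear form $\xi$. Indeed, this expression vanishes on $\Eu_Z$ for every cone $Z$ of positive dimension \cite{BLS}.
\end{enumerate}

Let a torus $T$ act on a smooth variety $M$. An invariant constructible function $\varphi$ has an equivariant Chern--Schwartz--MacPherson class $c^T(\varphi)\in H^*_T(M)$ \cite{Oh}. At an isolated fixed point $p$, put
$$L_p(\varphi):=c^T(\varphi)|_p\,/\,e^T(T_pM),$$
where $e^T$ is the product of the weights. We refer to \cite{Oh,We,FR} for the first three properties below.
\begin{enumerate}[label=(\roman*),start=3]
\item\label{local} $L_p$ is linear, multiplicative for exterior products, and unchanged under pullback by an equivariant map that is \'etale at the fixed point. On a line of weight $v$, we have $L_0(1_{\{0\}})=1$ and $L_0(1_{\C^*})=1/v$.
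\item\label{push} If $g:M'\to M$ is proper and equivariant, with $M'$ smooth and all fixed points $p'$ over $p$ isolated, then $L_p(g_*\varphi)=\sum_{p'}L_{p'}(\varphi)$.
\item\label{degen} Let $M$ be a representation of a product $G$ of general linear groups with maximal torus $T$, and let $\varphi$ be $G$-invariant. Then $c^T(\varphi)$ is invariant under the Weyl group. If $P\to Y$ is a principal $G$-bundle over a smooth variety and $P\to M$ is an equivariant submersion, then the induced function on $Y$ has class $c_{SM}=c(TY)\,c^T(\varphi)/c^T(M)$, evaluated at the Chern roots of $P$.
\item\label{hyper} If $Y$ is smooth and projective, and $H$ is a general member of a base point free linear system of class $h$, then $\chi(\varphi|_{Y\setminus H})=\int_Yc_{SM}(\varphi)/(1+h)$; see \cite{Sc}.
\item\label{pos} Let $M$ be a representation with weights $v_j$, and let $f\ne0$ be a semi-invariant polynomial on $M$. Then $c^T(1_{\{f\ne0\}})-\prod_j(1+v_j)$ is a polynomial with nonnegative coefficients in the quantities $-v_j$ and $1+v_j$.
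\end{enumerate}
To see \ref{pos}, recall from \cite{AMSS} that $c^T(\varphi)$ is the multidegree of the characteristic cycle of $(-1)^{\dim M}\varphi$ in $M\oplus M^*$, for the weights $-v_j$ and $1+v_j$. For $\varphi=1_{\{f\ne0\}}$, this is the cycle of a perverse sheaf. It is therefore effective, and it contains the zero section.

Finally, let $\Gr(\rr,V)=\prod_i\Gr(r_i,V_i)$, and let $x_a$, $a\in A_i$, be the Chern roots of the dual of the $i$-th tautological subbundle. For $g$ symmetric in each group of variables, the usual integration formula on Grassmannians \cite{Mar} reads
\begin{equation}\label{martin}
\langle g\rangle_\rr=\int_{\Gr(\rr,V)}c\big(T^*\Gr(\rr,V)\big)\,g(x).
\end{equation}

\section{Euclidean distance degree of a subspace variety}\label{sec:main}

Fix an admissible $\rr$. Put $B=\Gr(\rr,V)$ and $R=|\Lambda_\rr|=\dim W(\C^\rr)$, and let
$$Y:=\{(U,[w])\in B\times\bP(W(V))\mid w\in W(U)\}.$$
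This is a $\bP^{R-1}$-bundle over $B$, and the projection $p:Y\to X_\rr$ is birational. At a tensor of multilinear rank $\bt\le\rr$, the function $p_*1_Y$ has the value $\prod_i\binom{n_i-t_i}{r_i-t_i}$. Our first result therefore determines $\Eu_{X_\rr}$ by induction on $\rr$.

\begin{proposition}\label{prop:eu}
Summing over all admissible $\bs\le\rr$, we have
$$p_*1_Y=\sum_\bs(-1)^{\dim X_\rr-\dim X_\bs}\mu_{\rr,\bs}\Eu_{X_\bs}.$$
\end{proposition}

\begin{proof}
By \ref{basis}, we may work with affine cones. Let $\varphi$ be the pullback of $p_*1_Y$ to $W(V)\setminus\{0\}$, and write $\varphi=\sum c_Z\Eu_Z$. We begin by describing $\varphi$ near a tensor $w$ of multilinear rank $\bs\le\rr$.

Split $V_i=V_i'\oplus V_i''$, with $\dim V_i'=s_i$ and $w\in W(V')$. Let $W_i$ be the functor obtained from $W$ by lowering $d_i$ by one, and grade $W(V)$ by the degree in $V''$. The part of degree zero is $W(V')$, and the part of degree one is $\bigoplus_iV_i''\otimes W_i(V')$. The flattening of $w$ in $V_i'\otimes W_i(V')$ has rank $s_i$. Let $E_i\subset W_i(V')$ be its row space, let $E_i'$ be a complement, and put
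$$N:=\bigoplus_iV_i''\otimes E_i'\ \oplus\ W(V)_{\ge2}.$$
Consider the map
$$\Phi:W(V')\times\bigoplus_i\Hom(V_i',V_i'')\times N\to W(V),\qquad(w',g,\nu)\mapsto(1+g)\cdot(w'+\nu).$$
Its differential at $(w,0,0)$ sends the middle factor isomorphically onto $\bigoplus_iV_i''\otimes E_i$. Hence $\Phi$ is \'etale at this point.

Apply the projection $W_i(V)\to W_i(V')\to E_i$ to the $i$-th flattening of $w'+\nu$. This kills $\nu$. For $w'$ near $w$, it leaves an invertible matrix in $V_i'\otimes E_i$. So $w'+\nu\in W(U)$ forces $U_i\supset V_i'$ for all $i$. In other words, $U=V'\oplus U''$, with $U''$ in $F:=\Gr(\rr-\bs,V'')$. The spaces
$$\mathcal N_{U''}:=N\cap W(V'\oplus U'')=\bigoplus_iU_i''\otimes E_i'\ \oplus\ W(V'\oplus U'')_{\ge2}$$
form a subbundle $\mathcal N$ of $F\times N$. Since $\varphi$ is invariant under $\prod GL(V_i)$, near $(w,0,0)$ we have
$$\Phi^*\varphi(w',g,\nu)=\psi(\nu):=\chi\{U''\in F\mid\nu\in\mathcal N_{U''}\}.$$

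The function $\psi$ is invariant under scaling, and $\Phi$ maps $\{\nu=0\}$ onto a dense subset of the cone over $X_\bs$. By \ref{basis} and \ref{cone}, every $Z$ with $c_Z\ne0$ that passes through $w$ contains this cone. Applying this to a general point $w$ of $Z$ shows that $Z$ is itself the cone over some $X_\bs$. Its coefficient is that of the origin in $\psi$. By \ref{cone}, this equals
$$\chi(F)-\chi\{(U'',\nu)\in\mathcal N\mid\xi(\nu)=1\}=\chi\{U''\in F\mid\xi\text{ vanishes on }\mathcal N_{U''}\}.$$

The last set is the zero locus of a general section of the globally generated bundle $\mathcal N^*$. By Bertini's theorem and the Gauss--Bonnet formula, its Euler characteristic is
$$(-1)^{\dim F-\operatorname{rk}\mathcal N}\int_Fc(T^*F)\,\frac{c_{\rm top}(\mathcal N^*)}{c(\mathcal N)}.$$
The Chern roots of $\mathcal N^*$ are the forms $\bar\lambda$ with $\lambda\in\Lambda_\rr\setminus\Lambda_\bs$, with $s_i$ copies of each variable of the $i$-th group removed. In \eqref{bracket}, multiplying $g$ by $\prod_{a\in A_i}\rho(x_a)^{s_i}$ has the same effect as replacing $n_i$ by $n_i-s_i$. So the integral is $\mu_{\rr,\bs}$, by \eqref{martin}. To conclude, note that $\dim X_\rr-\dim X_\bs=\dim F+\operatorname{rk}\mathcal N$.
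\end{proof}

We turn to the quadric. The following lemma is an elementary Thom--Sebastiani formula.

\begin{lemma}\label{squares}
Let $p$ be an isolated fixed point of a smooth $T$-variety $M$, let $\varphi$ be an invariant constructible function, and let $g$ be a regular function on $M$. Let $y,y'$ be coordinates on lines of nonzero weights $v,v'$. Put $L=L_p(\varphi)$ and $L'=L_p(\varphi\cdot1_{\{g\ne0\}})$. Then
$$L_{(p,0)}\big(\varphi\cdot1_{\{g+y^2\ne0\}}\big)=\frac Lv-L',\qquad L_{(p,0,0)}\big(\varphi\cdot1_{\{g+yy'\ne0\}}\big)=\frac L{vv'}+L',$$
provided that $g+y^2$, respectively $g+yy'$, is semi-invariant.
\end{lemma}

\begin{proof}
The hypersurface $Z=\{g+y^2=0\}$ is closed in $M\times\bP^1$, and $1_Z$ pushes forward to $1+1_{\{g\ne0\}}$. By \ref{push}, $L_{(p,0)}(\varphi1_Z)=L+L'$. Subtracting this from $(1+1/v)L$ gives the first formula.

For the second, let $Z$ be the closure of $\{g+yy'=0\}$ in $M\times\bP^1\times\bP^1$. Then $1_Z$ pushes forward to $3-1_{\{g\ne0\}}$. The point $(p,\infty,\infty)$ is not on $Z$. Near $(p,\infty,0)$, we can use the fiber coordinates $1/y$ and $y'+g/y$, and $Z$ is the zero set of the latter. So this point contributes $(1-1/v)L$, and likewise $(p,0,\infty)$ contributes $(1-1/v')L$. By \ref{push},
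$$L_{(p,0,0)}(\varphi1_Z)=(1+1/v+1/v')L-L'.$$
Subtract this from $(1+1/v)(1+1/v')L$.
\end{proof}

Let $S=\bigoplus_i\Sym^2(\C^{r_i})^*$ and $M=S\oplus W(\C^\rr)$. On $M$, consider the polynomial
$$f(q_1,\ldots,q_k,w):=\big(q_1^{\otimes d_1}\otimes\cdots\otimes q_k^{\otimes d_k}\big)(w,w).$$
It is semi-invariant under $G=\prod_iGL(r_i)\times\C^*$, where $\C^*$ scales $w$. Let $T\subset G$ be the diagonal torus. Denote the dual basis of $\C^{r_i}$ by $\xi_a$, $a\in A_i$, and the weight of $\xi_a$ by $x_a$. The weights of $M$ are then $x_a+x_b$, for $a\sim b$ and $a\le b$, and $h-\lambda$, for $\lambda\in\Lambda_\rr$. Put $C(x,h):=c^T(1_{\{f\ne0\}})$.

\begin{proposition}\label{prop:local}
The polynomial $C(x,h)$ has degree less than $R$ in $h$, and
\begin{equation}\label{thetaC}
\Theta_\rr(x)=\frac{C(-x,-1)}{\prod_{a\sim b,\,a\le b}(1-x_a-x_b)\prod_{\lambda\in\Lambda_\rr}(1-\lambda)}.
\end{equation}
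\end{proposition}

\begin{proof}
Let $S_{\mathbf c}\subset S$ be the locus where each $q_i$ has corank $c_i$. Since $f$ vanishes when some $q_i$ does, only the strata with all $c_i<r_i$ matter. We compute the contribution of each one to $L_0(1_{\{f\ne0\}})$ by means of \ref{push}.

\smallskip
\noindent{\it Step 1: complete quadrics.} For each $i$, consider the variety of triples consisting of a $c_i$-dimensional subspace $K\subset\C^{r_i}$, a complete quadric on $\C^{r_i}/K$, and a form $q_i$, possibly zero, in the line spanned by the underlying quadric. Let $\overline S_{\mathbf c}$ be the product of these varieties. It is proper over $S$. By the structure theory of complete quadrics \cite{DP}, it is smooth, and the complement of $S_{\mathbf c}$ in it is a simple normal crossing divisor.

A complete quadric is a flag together with a nondegenerate form, up to scale, on each graded piece. At a $T$-fixed point, $K$ and the flag consist of coordinate subspaces, $q_i=0$, and each of these forms is a monomial $\xi_a^2$ or $\xi_a\xi_b$. So a fixed point of $\overline S_{\mathbf c}$ is given by an involution $\pi$ with $c_i$ null indices in $A_i$, together with an ordering $O_1,O_2,\ldots$ of its orbits in each $A_i$.

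For $O=\{a,\pi(a)\}$, write $\xi_O=\xi_a\xi_{\pi(a)}$. The standard transversal slice to the $G$-orbit of the fixed point is given in each factor by
\begin{equation}\label{slice}
q_i=\sum_jt_{O_j}\xi_{O_j},\qquad t_{O_j}=z_1z_2\cdots z_j.
\end{equation}
Here the $z_j$ are coordinates on the slice and local equations of the boundary divisors. The tangent space of the orbit has a basis given by the substitutions $\xi_b\mapsto\xi_b+u_{ab}\xi_a$, where $a\sim b$, $a\ne b$, the index $b$ is not null, and $a$ is null, equal to $\pi(b)$, or in a later orbit than $b$. Applying these substitutions to \eqref{slice} gives an equivariant \'etale chart with coordinates $(u,z)$. The weight in the direction of $u_{ab}$ is $x_a-x_b$, and $T$ scales $t_O$ with weight $x_a+x_{\pi(a)}$.

\smallskip
\noindent{\it Step 2: a toroidal blow-up.} Write $\alpha_a$ for the order of $t_O$ along an arc, where $a\in O$. The cone of the toric chart $z$ is then given by the inequalities $0\le\alpha_{O_1}\le\alpha_{O_2}\le\cdots$ in each factor. It is a union of closures of chambers, because $x_a-x_b$ is a difference of finite weights whenever $a\sim b$ are not null.

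These cones are faces of the orthant spanned by the boundary divisors of $\overline S_{\mathbf c}$. Choose a unimodular subdivision of that orthant which refines all the chambers. It defines a smooth $T$-variety $\widehat S_{\mathbf c}$, proper over $\overline S_{\mathbf c}$ and unchanged over $S_{\mathbf c}$. In each chart, it is the corresponding toric modification in the variables $z$.

The weights of the $t_O$ are linearly independent. Hence the fixed points of $\widehat S_{\mathbf c}$ correspond to the triples $(\pi,\sigma,\tau)$, where $(\pi,\sigma)$ is a pattern with $c_i$ null indices in $A_i$, and $\tau\subset\overline\sigma$ is a cone of the subdivision with $\dim\tau=\dim\sigma$. At such a point, the coordinates are the $u_{ab}$ with $(a,b)\in I_\sigma$, and the Laurent monomials in $t$ given by the primitive equations of the facets of $\tau$. The open set $S_{\mathbf c}$ is where these monomials are nonzero. Define $\Omega_\tau$ in the same way as $\Omega_\sigma$. By \ref{local}, the local term of $1_{S_{\mathbf c}}$ at this point is
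$$L_\tau:=\Omega_\tau(x)\prod_{(a,b)\in I_\sigma}\Big(1+\frac1{x_a-x_b}\Big).$$

\smallskip
\noindent{\it Step 3: the local term of $\{f\ne0\}$.} We can undo the substitution $u$ by an equivariant change of coordinates on $W(\C^\rr)$. Let $w_\lambda$ be the resulting coordinates in the monomial basis. For $\beta_j=\{\lambda,\pi\lambda\}$, put $w_{\beta_j}=w_\lambda w_{\pi\lambda}$ and $t^{\beta_j}=\prod_O\prod_{a\in O}t_O^{\lambda_a}$. After rescaling the $w_\lambda$ by constants, \eqref{slice} gives
$$f=\sum_{j=1}^mt^{\beta_j}w_{\beta_j}.$$
The order of $t^{\beta_j}$ is $\lambda(\alpha)$. By the ordering of the $\beta_j$, each quotient $t^{\beta_{j-1}}/t^{\beta_j}$ is regular on the chart of $\tau$, and it is nonzero on $S_{\mathbf c}$. Define
$$g_1=w_{\beta_1},\qquad g_j=w_{\beta_j}+\big(t^{\beta_{j-1}}/t^{\beta_j}\big)g_{j-1},$$
so that $f=t^{\beta_m}g_m$. Let $L_j'$ be the local term of $1_{S_{\mathbf c}}1_{\{g_j\ne0\}}$ on the product of the chart with the lines indexed by $\beta_0\cup\cdots\cup\beta_j$, and let $L_0'=0$. Lemma \ref{squares} gives
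$$L_j'=L_\tau\prod_{\lambda\in\beta_0\cup\cdots\cup\beta_{j-1}}\Big(1+\frac1{h-\lambda}\Big)\prod_{\lambda\in\beta_j}\frac1{h-\lambda}\ +\ (-1)^{|\beta_j|}L_{j-1}' .$$

\smallskip
\noindent{\it Step 4: summation.} By \ref{push}, the quotient $C(x,h)/e^T(M)$ is the sum of the terms $L_m'$ over all triples $(\pi,\sigma,\tau)$. Each term tends to zero as $h\to\infty$, which proves the degree bound.

Now replace $(x,h)$ by $(-x,-1)$. Then $1+1/(h-\lambda)$ becomes $-\rho(\lambda)$, and $1/(h-\lambda)$ becomes $-1/(1-\lambda)$. In each summand of $L_m'$, every weight thus contributes one minus sign. Each coordinate on $\widehat S_{\mathbf c}$ contributes one more, through $L_\tau$. So $L_m'$ becomes
$$(-1)^{R+\dim S_{\mathbf c}}\,\frac{\Omega_\tau\Psi_\sigma}{\prod_{(a,b)\in I_\sigma}\rho(x_a-x_b)},$$
while $e^T(M)$ becomes $(-1)^{R+\dim S}\prod(x_a+x_b)\prod(1-\lambda)$. Since $\dim S-\dim S_{\mathbf c}=c(\pi)$ and $\sum_\tau\Omega_\tau=\Omega_\sigma$, we obtain \eqref{thetaC}.
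\end{proof}

\begin{corollary}\label{cor:chi}
For a general hyperplane $H$, we have
$$(-1)^{\dim Y}\chi\big(Y\setminus p^{-1}(Q\cup H)\big)=\langle\Theta_\rr\rangle_\rr.$$
\end{corollary}

\begin{proof}
Let $P$ be the space of tuples $(D_1,\ldots,D_k,w)$, where $D_i$ is an $n_i\times r_i$ matrix of rank $r_i$ and $0\ne w\in W(\C^\rr)$. It is a principal $G$-bundle over $Y$. The map $P\to M$ given by $q_i=D_i^{\mathsf T}D_i$ is an equivariant submersion, because each $D_i^{\mathsf T}$ is surjective. It pulls $f$ back to the equation of $Q$. Under \ref{degen}, the $x_a$ become the Chern roots in \eqref{martin}, and $h$ becomes the hyperplane class. As $c(TY)=c(TB)\prod_\lambda(1+h-\lambda)$, properties \ref{degen} and \ref{hyper} give
$$\chi\big(Y\setminus p^{-1}(Q\cup H)\big)=\int_Y\frac{c(TB)}{\prod_{a\sim b,\,a\le b}(1+x_a+x_b)}\cdot\frac{C(x,h)}{1+h}.$$
The polynomial $(C(x,h)-C(x,-1))/(1+h)$ has degree less than $R-1$ in $h$, so it pushes forward to zero on $B$. The pushforward of $1/(1+h)$ is $(-1)^{R-1}/\prod_\lambda(1+\lambda)$. By \eqref{thetaC} and \eqref{martin}, the integral therefore equals
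\[(-1)^{R-1}\int_Bc(TB)\,\Theta_\rr(-x)=(-1)^{R-1+\dim B}\langle\Theta_\rr\rangle_\rr.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The regularity of $\Theta_\rr$ follows from \eqref{thetaC}. Each $X_\bs$ has real points, so it is not contained in $Q$. Restrict the identity of Proposition \ref{prop:eu} to the complement of $Q\cup H$, and take Euler characteristics. Corollary \ref{cor:chi} evaluates the left side, and Theorem \ref{mrw} evaluates the right side. Since $\dim Y=\dim X_\rr$, the result is
$$\langle\Theta_\rr\rangle_\rr=\sum_{\bs\le\rr}\mu_{\rr,\bs}\ED(X_\bs).$$
This is \eqref{maineq}, and iterating it gives \eqref{chains}.
\end{proof}

\section{Growth of the Euclidean distance degree}\label{sec:asym}

In this section, $d\ge4$ and all $n_i$ equal $n$. Write $R_\bt=|\Lambda_\bt|$ and $|\bt|=\sum t_i$. By \eqref{mu} and \eqref{thetaC}, every factor in \eqref{chains} has the form $\langle g\rangle_\bt$ with
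$$g=\frac{g_0}{\prod_{\lambda\in\Lambda_\bt}(1-\lambda)},$$
where $g_0$ is a rational function, independent of $n$, with no poles in the region $\operatorname{Re}x_a\le1/d$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\langle g\rangle_\bt=\frac1{t_1!\cdots t_k!}\oint g(x)\prod_{a\sim b,\ a\ne b}\rho(x_a-x_b)\prod_a\rho(x_a)^{-n}\frac{dx_a}{2\pi\ii}.
\end{equation}
For $n>d$, we let each $x_a$ run over the boundary of the rectangle
$$-\tfrac35\le\operatorname{Re}x\le\tfrac1d-\tfrac1n,\qquad|\operatorname{Im}x|\le1.$$
Its width is less than $1$, so no pole of $\rho(x_a-x_b)$ is enclosed.

The set $\{|\rho(x)|\le1/(d-1)\}$ is the disc with diameter $[-\frac1{d-2},\frac1d]$. Thus $|\rho(x)|^{-n}$ is $O((d-1)^n)$ on the right side of the rectangle, and it is exponentially smaller on the other three sides. Moreover, $|1-\lambda|\ge d/n$ on the contour. In particular,
\begin{equation}\label{crude}
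\langle g\rangle_\bt=O\big(n^{R_\bt}(d-1)^{n|\bt|}\big).
\end{equation}

Now let $\rr$ be as in Theorem \ref{asym}. Let $Z\subset\R^{kr}$ be the space of vectors that are constant on each $A_i$ and have sum zero. It has dimension $k-1$, and all weights vanish on it.

\begin{lemma}\label{integral}
For $c>0$, the integral
$$J=\int_{Z^\perp}e^{\ii c\sum y_a}\,\frac{\prod_{a\sim b,\,a<b}(y_a-y_b)^2}{\prod_{\lambda\in\Lambda_\rr}(d+\ii\lambda(y))}\,dy$$
converges absolutely and is positive.
\end{lemma}

\begin{proof}
For a nonzero subspace $E\subset Z^\perp$, let $N_1$ be the number of weights that do not vanish on $E$. Let $N_2$ be the number of ordered pairs $a\sim b$ such that $y_a-y_b$ does not vanish on $E$. By the power counting theorem \cite{Wei}, the integral converges absolutely if $N_1>N_2+\dim E$ for every such $E$.

In case (a), suppose that $y_a-y_b$ does not vanish on $E$. Then at most one of the $d-1\ge3$ weights $jy_a+(d-j)y_b$, $0<j<d$, vanishes on $E$. In addition, at least $\dim E$ of the weights $dy_a$ do not vanish. Hence $N_1\ge N_2+\dim E$. Equality would force $E$ to be a coordinate subspace. But then none of these $d-1$ weights vanishes, and $N_2>0$, so the inequality is strict.

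In case (b), take a general $y\in E$. Let $r-e_i$ be the largest multiplicity among the values $y_a$, $a\in A_i$, and let $e=\max e_i$. Then $\dim E\le1+\sum e_i$ and $N_2\le(2r-2)\sum e_i$. If $e=0$, then $N_1=r^k>1=N_2+\dim E$. If $e>0$, choose $i$ with $e_i=e$. For every choice of the other $k-1$ indices, at least $e$ of the $r$ corresponding weights are nonzero at $y$. Therefore
$$N_1\ge er^{k-1}\ge ker^2>1+ke(2r-1)\ge N_2+\dim E.$$

For positivity, we interpret $J$ through a moment map, as in \cite{JK}. Let $\mathfrak h$ be the space of $k$-tuples of Hermitian $r\times r$ matrices, modulo the scalar tuples in $Z$. Each $\eta\in\mathfrak h$ acts on $W=W(\C^\rr)$ by a Hermitian operator $\eta_W$. Define $\mathfrak m:W\to\mathfrak h^*$ by $\mathfrak m(w)(\eta)=(\eta_Ww,w)$, using the Hermitian inner product. By Weyl's integration formula, $J$ is a positive multiple of the absolutely convergent integral
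$$\int_{\mathfrak h}e^{\ii c\tr\eta}\det(d+\ii\eta_W)^{-1}d\eta.$$
Up to a positive factor, $\det(d+\ii\eta_W)^{-1}$ is the Fourier transform of the measure $\mathfrak m_*(e^{-d|w|^2}dw)$. So this measure has a continuous density, and $J$ is a positive multiple of the density at $c\cdot\tr$.

A general $w$ has a closed orbit and a finite stabilizer under $SL(r)^k$. In case (a), this is the stability of smooth hypersurfaces \cite{MFK}. In case (b), the trace form of each simple factor on $W$ is $r^{k-2}/2>1$ times the Killing form. This makes the general stabilizer finite \cite{AVE}, and then the general orbit is closed \cite{Po}. At a point of minimal norm on such an orbit, $\mathfrak m$ vanishes on traceless tuples, so it is a positive multiple of $\tr$. No nonzero element of $\mathfrak h$ kills this point, so $\mathfrak m$ is a submersion there. After rescaling the point, we see that the density at $c\cdot\tr$ is positive.
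\end{proof}

\begin{proposition}\label{prop:limit}
For $\rr$ and $\gamma$ as in Theorem \ref{asym}, there is a constant $\kappa_0>0$ such that every $g$ of the above form satisfies
$$\lim_{n\to\infty}\frac{\langle g\rangle_\rr}{n^\gamma(d-1)^{krn}}=\kappa_0\,g_0\big(\tfrac1d,\ldots,\tfrac1d\big).$$
\end{proposition}

\begin{proof}
Up to an exponentially smaller error, all variables in \eqref{cauchy} lie on the right side of the rectangle. There we write
$$x_a=\frac1d-\frac{1+\ii y_a}n-\frac{\ii\zeta_a}{\sqrt n},\qquad y\in Z^\perp,\quad\zeta\in Z.$$
Then $1-\lambda(x)=(d+\ii\lambda(y))/n$, and $x_a-x_b=-\ii(y_a-y_b)/n$ for $a\sim b$. These factors and the Jacobian produce the power of $n$ with exponent
$$R_\rr-kr(r-1)-(kr-k+1)-\tfrac{k-1}2=\gamma.$$
By Taylor expansion, $(d-1)^{-krn}\prod_a\rho(x_a)^{-n}$ converges pointwise to
$$\exp\Big(c\sum_a(1+\ii y_a)-c'|\zeta|^2\Big),\qquad c=\frac{d^2}{d-1},\quad c'=\frac{d^2}2\Big(1-\frac1{(d-1)^2}\Big).$$
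There is an $\epsilon>0$ such that $|\rho(u+\ii\theta)|^{-1}\le\rho(u)^{-1}e^{-\epsilon\theta^2}$ for $|\theta|\le1$ and $u$ near $1/d$. Since $y\perp\zeta$, the same product is therefore bounded by a constant times $e^{-\epsilon|\zeta|^2}$. The assertion now follows from Lemma \ref{integral} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
Apply Proposition \ref{prop:limit} to $g=\Theta_\rr$. By \eqref{thetaC}, the number $g_0(\frac1d,\ldots,\frac1d)$ is a positive multiple of $C(-\frac1d,\ldots,-\frac1d,-1)$. At this point the weights of $M$ equal $-2/d$ or $0$, so $C$ is positive there by \ref{pos}. It remains to show that the chains with $j\ge1$ in \eqref{chains} contribute less. The tuples $\bt$ attached to the factors of such a chain add up to $\rr$.

In case (a), put $\gamma_t=\binom{t+d-1}d-t^2$. A factor in $t$ variables is $O(n^{\gamma_t}(d-1)^{tn}\log n)$. This follows from Proposition \ref{prop:limit} for $t\ge2$, and directly from \eqref{cauchy} for $t=1$. Since $\gamma_{t+t'}-\gamma_t-\gamma_{t'}\ge(d-3)tt'>0$, the chain is negligible.

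In case (b), we use \eqref{crude}. The function $R_\bt=\prod t_i$ is superadditive, so the exponent of $n$ for the chain is at most $R_{\bs_1}+R_{\rr-\bs_1}$. Some entry of $\bs_1$ lies strictly between $0$ and $r$. For every choice of the other $k-1$ indices, some choice of this index gives a weight that lies in neither $\Lambda_{\bs_1}$ nor $\Lambda_{\rr-\bs_1}$. So the exponent is at most $r^k-r^{k-1}\le r^k-kr^2<\gamma$.
\end{proof}

\section{Examples}\label{sec:ex}

We now evaluate Theorem \ref{main} in some cases with all $r_i=2$ and $n_i\in\{2,3\}$. It is convenient to compute \eqref{martin} by localization, giving $\C^3$ the weights $t,0,-t$. At a fixed point of $\Gr(2,3)$, the Chern roots are either $(y,0)$ with $y=\pm t$, or $(t,-t)$. The factors $\rho(x_a+x_b)$ in \eqref{theta} then kill most patterns. At $(y,0)$, the first index must have the larger value of $\alpha$ or be null. At $(t,-t)$, the involution must swap the two indices. It must also swap them in a factor with $n_i=2$, whose Chern roots we may then set to zero.

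Let $K$ be the set of factors with $n_i=3$. We obtain $\langle\Theta_\rr\rangle_\rr=\sum_{J\subset K}T_J$, where $J$ is the set of factors of type $(y_i,0)$, and $T_J$ is the constant term of
\begin{equation}\label{recipe}
\prod_{i\in J}\Big(\frac1{y_i}-1\Big)\prod_{i\in K\setminus J}\Big(1-\frac1{t_i^2}\Big)\sum_{J'\subset J}(-2)^{|J\setminus J'|}\sum_\sigma\Omega'_\sigma(y)\Psi_\sigma .
\end{equation}
Here $J\setminus J'$ is the set of factors with a null index. The chamber $\sigma$ is determined by a cone in the space of the differences $\alpha_{i,1}-\alpha_{i,2}$, $i\in J'$, and $\Omega'_\sigma(y)$ is the function $\sum|\det(\ell)|/\prod\ell_j(y)$ of that cone.

Suppose that all $d_i=1$. Put $u(z)=\prod\rho(z+\sum_{i\notin J}\pm t_i)$, with the product over all signs, and $e(z)=(1-u(z))/(1-2z)$. If, for instance, $J'=J$ has two elements with variables $y$ and $z$, then the chamber $y>z$ has
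$$\Omega'_\sigma=\frac1{z(y-z)},\qquad\Psi_\sigma=e(y+z)+u(y+z)\Big(e(y)+u(y)\big(e(z)+u(z)e(0)\big)\Big).$$
Expanding \eqref{recipe} gives the following values of $T_J$.
$$\begin{array}{c|rrrr|r}
\nn&|J|=0&|J|=1&|J|=2&|J|=3&\langle\Theta_\rr\rangle_\rr\\\hline
(3,3)&3&-7&8&&-3\\
(2,2,3)&1&2&&&3\\
(2,3,3)&1&2&48&&53\\
(3,3,3)&1&34&-148&1440&1099
\end{array}$$

\begin{example}
For $3\times3$ matrices, we have $\mu_{(2,2),(1,1)}=-2$ and $\ED(X_{(1,1)})=3$. Hence $\ED(X_{(2,2)})=-3+2\cdot3=3$, in agreement with the Eckart--Young theorem.
\end{example}

\begin{example}
In the last three formats of the table, all correction terms $\mu_{\rr,\bs}$ vanish, because the rank of $\mathcal N$ exceeds $\dim F$. For $\nn=(2,2,3)$, the variety $X_{(2,2,2)}$ consists of the $4\times3$ matrices of rank at most two, and we again recover the Eckart--Young count $3$. The second secant variety of $\bP^1\times\bP^2\times\bP^2$ has ED degree $53$.
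\end{example}

\begin{example}
Let $X$ be the second secant variety of $\bP^2\times\bP^2\times\bP^2$. By Proposition \ref{prop:eu}, $\Eu_X$ equals $8$ on tensors of rank one and $2$ on tensors of multilinear rank $(1,2,2)$. For $|J'|=3$ there are twelve chambers. In each of them $\Psi_\sigma=1+2P_1+\cdots+2P_7+P_8$, where $P_j$ is the product of $\rho(\lambda)$ over the $j$ largest weights. Summed over the chambers, $P_1,\ldots,P_6$ contribute $30$, $150$, $258$, $210$, $78$ and $12$, and the other terms contribute zero. The patterns with a null index contribute $-36$. This gives the entry $2\cdot738-36=1440$, and
$$\ED(X)=1+3\cdot34-3\cdot148+1440=1099.$$
\end{example}

\begin{example}
Let $k=1$, $n=3$, $r=2$ and $d\ge3$, so that $X_2$ parametrizes unions of $d$ concurrent lines in the plane. Then $\mu_{2,1}=0$ and $T_\emptyset=1$. The term $T_{\{1\}}$ is the coefficient of $y^2$ in
$$(1-y)\big(1+2\rho(dy)+2\rho(dy)\rho((d-1)y)\big),$$
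which is $4d(d-1)$. Thus $\ED(X_2)=(2d-1)^2$. In particular, a general ternary cubic has $25$ critical approximations of rank two.
\end{example}

\begin{remark}
The values above were obtained by hand. The number $53$ has a simple consistency check. Writing $U_2=a^\perp$ and $U_3=b^\perp$ turns the problem into that of finding the critical points of a special biquadratic form on pairs of unit vectors $a,b$, up to sign. By Theorem \ref{fo}, a general biquadratic form has $61$ of them. On the product of the two isotropic conics, our form is $w_1(a,b)^2+w_2(a,b)^2$, where $w_1,w_2$ are the slices of the tensor. Its zero set there has $8$ nodes, which accounts for the difference $61-53$.
\end{remark}

\end{document}
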